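\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\ld\backslash
\let\le\leqslant
\let\ge\geqslant
\let\jle\preccurlyeq
\let\sle\sqsubseteq
\let\setminus\smallsetminus
\newcommand{\m}{\mathbf}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Balanced residuated semigroups without steadiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
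A residuated semigroup is \emph{balanced} if the elements $x\ld x$ and $x/x$ are always equal and positive. Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto described the \emph{steady} ones as generalized P\l{}onka sums of integrally closed residuated monoids. We remove steadiness from both directions of their theorem, keeping the same fibers. To this end we allow the linking maps and the operations of the fibers to be partial, and we evaluate each operation in the least fiber where this is possible. The fibers are total exactly when one further equation holds, and we obtain a structure theorem for all residuated semigroups, balanced or not, that are unions of integrally closed residuated monoids. As an application, the implication reduct of every commutative idempotent residuated semigroup is locally finite, whereas there is an infinite two-generated commutative idempotent residuated semigroup.
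\end{abstract}

\section{Introduction}

Let $\m A=\pair{A,\le,\cdot,\ld,/}$ be a \emph{residuated semigroup}: a poset with an associative multiplication and two further binary operations such that
\[
xy\le z\quad\iff\quad y\le x\ld z\quad\iff\quad x\le z/y.
\]
With a multiplicative identity $1$ it is a \emph{residuated monoid}. A residuated monoid is \emph{integrally closed} if it satisfies $x\ld x\approx1\approx x/x$, and \emph{integral} if $1$ is its top element. An element $p$ is \emph{positive} if $a\le ap$ and $a\le pa$ for all $a$. We write $1_x$ for $x/x$, and call $\m A$ \emph{balanced} if $a\ld a=1_a$ and $1_a$ is positive for all $a\in A$. For instance, all commutative residuated monoids are balanced.

A balanced residuated semigroup is partitioned into the \emph{fibers} $A_p:=\{a\in A:1_a=p\}$, where $p$ ranges over its positive idempotents. This partition, combined with P\l{}onka's construction~\cite{Pl67}, underlies the known descriptions of:
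\begin{itemize}
\item the involutive commutative residuated chains that are even or odd~\cite{Je22},
\item finite involutive residuated lattices that are commutative and idempotent~\cite{JTV21}, and
\item involutive po-monoids and po-semigroups that are locally integral~\cite{GJL23,GJS25}.
\end{itemize}
Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto~\cite{BGJPS24,BGJPS25} dispensed with the involution by linking the fibers through two families of maps, $a\mapsto aq$ and $a\mapsto a/q$, which together form what they call \emph{metamorphisms}. Their main theorems~\cite[Section~6]{BGJPS25} identify the resulting sums of integrally closed residuated monoids with the \emph{steady} residuated semigroups, i.e., the balanced ones satisfying
\[
1_{xy}\approx1_{x\ld y}\approx1_{x/y}\approx1_x1_y .
\]
Steadiness is more restrictive than their \emph{condition}~(H), which only says that the fibers are subalgebras. They ask how much more can be reached by iterating the construction.

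The closest later work is due to Jenei~\cite{Je26a}; see also~\cite{Je26b} for ordered semigroups without residuals. He treats arbitrary balanced residuated semigroups by merging fibers until the component of a product or residual depends only on the components of its arguments, and he reconstructs a given algebra from these components and the maps $a\mapsto aq$ and $a\mapsto a/q$. His decomposition refines those of~\cite{BGJPS25}, also under iteration. However, its components need not be integrally closed, and it can be trivial even when there are infinitely many fibers and all of them are subalgebras (Section~\ref{sec:examples}).

We show that no merging is needed. Put $\varphi_q(a):=aq$ if this element lies in $A_q$, and leave $\varphi_q(a)$ undefined otherwise; define $\psi_q(a):=a/q$ in the same way. Then in every balanced residuated semigroup
\[
ab=\varphi_r(a)\cdot_r\varphi_r(b),\qquad a\ld b=\varphi_r(a)\ld_r\psi_r(b),\qquad b/a=\psi_r(b)/_r\varphi_r(a),
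\]
where in each case $r$ is \emph{the least index for which the right-hand side is defined in $A_r$}, and
\[
a\le b\quad\iff\quad\varphi_r(a)\le_r\psi_r(b)\text{ for some }r.
\]
The shape of these formulas comes from~\cite{BGJPS24,BGJPS25}, and an existential order test of this kind appears in~\cite{Je26a}. Partial homomorphisms have been used to glue semigroups since Clifford's work on ideal extensions~\cite{Cl50}. What we add is the rule selecting $r$, together with axioms that characterize the systems of partial maps that arise.

Our main results are the decomposition and composition Theorems~\ref{thm:decomposition} and~\ref{thm:composition}. They cover every balanced residuated semigroup, and the corresponding theorems of~\cite{BGJPS25} are the case in which everything is total. In general the fibers are partial algebras. Theorem~\ref{thm:total} shows that they are integrally closed residuated monoids in the ordinary sense exactly when $1_{1_x/x}\approx1_x$ holds. That theorem does not assume positivity, and it describes \emph{every} residuated semigroup that is a union of integrally closed residuated monoids. Thus no construction having such monoids as its subalgebra fibers can reach a larger class.

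Sections~\ref{sec:units} and~\ref{sec:fibers} deal with the fibers of a given algebra. The operations and the order of a sum are studied in Sections~\ref{sec:sums} and~\ref{sec:order}, and the main results are proved in Section~\ref{sec:main}. In Section~\ref{sec:idempotent} we use them to extend Diego's theorem~\cite{Di66} on Hilbert algebras to the implication reducts of all commutative idempotent residuated semigroups. Section~\ref{sec:examples} shows that iteration does not exhaust condition~(H), and that the extension of Diego's theorem fails once multiplication is included. Table~\ref{tab:summary} in Section~\ref{sec:conclusion} collects the correspondences obtained.

\section{Local Units in Residuated Semigroups}\label{sec:units}

We freely use the monotonicity properties of the three operations and the following standard consequences of residuation~\cite{GJKO07}:
\[
(ab)\ld c=b\ld(a\ld c),\qquad c/(ab)=(c/b)/a,\qquad (a\ld c)/b=a\ld(c/b).
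\]

Let $I\subseteq A$. We say that $\m A$ is \emph{weakly balanced over} $I$ if there is a map $a\mapsto u_a$ from $A$ to $I$ such that, for all $a\in A$ and $p\in I$,
\begin{equation}\label{eq:u}
u_p=p,\qquad u_aa=a=au_a,\qquad pa\le a\iff p\le u_a\iff ap\le a.
\end{equation}
Such a map is unique, and the elements of $I$ are idempotent. The definition lets us treat two situations at once.

First, following~\cite{BGJPS25}, $\m A$ is \emph{balanced over} $I$ if $I$ is a set of central positive idempotents closed under products and $u_a:=\max\{p\in I:pa=a\}$ exists for every $a$. Then \eqref{eq:u} holds, and the product of $I$ is its join. If moreover $u_{ab}=u_{a\ld b}=u_{a/b}=u_au_b$ for all $a,b$, then $\m A$ is \emph{steady over} $I$.

Second, we call $\m A$ \emph{weakly balanced} if it satisfies
\[
x\ld x\approx x/x\qquad\text{and}\qquad 1_x\cdot x\approx x\approx x\cdot1_x .
\]
Then $1_{1_a}=(a/a)/1_a=a/(1_aa)=1_a$, so \eqref{eq:u} holds for $u_a:=1_a$ and $I:=\{1_a:a\in A\}$. For a weakly balanced $\m A$ this choice of $I$ is understood unless another is named. Every balanced residuated semigroup is weakly balanced; in that case $I$ is the set of all positive idempotents and $\m A$ is balanced over $I$ \cite[Sections~3 and~6]{BGJPS25}.

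\begin{lemma}\label{lem:u}
Let $\m A$ be weakly balanced over $I$ and $a,b\in A$.
\begin{enumerate}[(1)]
\item If $c$ is one of $ab$, $a\ld b$, $b/a$, then $u_a\le u_c$ and $u_b\le u_c$.
\item $a/u_a=a=u_a\ld a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the product, apply \eqref{eq:u} to $u_a(ab)=ab=(ab)u_b$. For $c=a\ld b$, we have $au_ac=ac\le b$ and $acu_b\le bu_b=b$. Hence $u_ac\le c$ and $cu_b\le c$, and \eqref{eq:u} applies again. The case of $b/a$ is symmetric.

(2) Let $p=u_a$ and $c=a/p$. From $ap=a$ we get $a\le c$, so $a=ap\le cp\le a$. Applying (1) to $c=a/p$ and to $a=cp$ gives $u_c=p$. Therefore $c=cp=a$. The other equality is symmetric.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\m A$ be weakly balanced over $I$, and let $a,b\in A$ and $q,r\in I$.
\begin{enumerate}[(1)]
\item If $u_a\le q$, then $q\ld a=a/q\le a\le aq=qa$.
\item If $u_a\le q\le r$, then $(aq)r=ar$ and $(a/q)/r=a/r$.
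\item If $u_a,u_b\le r$, then $(ab)r=(ar)(br)$, $(a\ld b)/r=(ar)\ld(b/r)$, and $(b/a)/r=(b/r)/(ar)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a/q\le a/u_a=a=au_a\le aq$. By Lemma~\ref{lem:u}, $q\le u_{aq}$ and $q\le u_{a/q}$. Hence $qa\le q(aq)\le aq$ and $q(a/q)\le a/q\le a$, the latter giving $a/q\le q\ld a$. The opposite inequalities follow by symmetry.

(2) By (1), $ar\le aqr\le arr=ar$ and $a/r=a/(rr)\le a/(rq)=(a/q)/r\le a/r$.

(3) By (1), $(ar)(br)=abrr=abr$, and
\begin{gather*}
(ar)\ld(b/r)=(ar)\ld(r\ld b)=(rar)\ld b=(ra)\ld b=a\ld(r\ld b)=a\ld(b/r)=(a\ld b)/r,\\
(b/r)/(ar)=b/(arr)=b/(ra)=(b/a)/r.\qedhere
\end{gather*}
\end{proof}

\begin{example}\label{ex:nonbalanced}
On the chain $\bot<e<h<g$ consider the commutative idempotent multiplication in which $\bot$ is absorbing and $eh=eg=hg=h$. It is monotone, hence residuated, with $1_e=e$ and $1_\bot=1_h=1_g=g$. This algebra is weakly balanced. It is not balanced, since $eg<g$.
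\end{example}

\section{Decompositions into Partial Fibers}\label{sec:fibers}

An expression built from partial operations is defined only if all its subexpressions are. We write $s\simeq t$ if $s$ and $t$ are both undefined, or both defined and equal. The statements $s=t$ and $s\le t$ include the assertion that both sides are defined.

A \emph{partial residuated monoid} is a poset with an element $1$ and partial binary operations $\cdot,\ld,/$ such that, for all $a,b,c$,
\begin{enumerate}[(P1)]
\item $1a=a1=1\ld a=a/1=a$;
\item $(ab)c\simeq a(bc)$, \ $(ab)\ld c\simeq b\ld(a\ld c)$, \ and \ $c/(ab)\simeq(c/b)/a$;
\item if $a\ld b$ is defined, then $a\le b\iff1\le a\ld b$, and likewise for $b/a$.
\end{enumerate}
It is \emph{integrally closed} if $a\ld a=1=a/a$ for all $a$. If the operations are total, then (P2) and (P3) yield the residuation law, so we have a residuated monoid.

Let $\m A$ be weakly balanced over $I$. Its \emph{fiber} $\m A_p$ at $p\in I$ has universe $A_p:=\{a:u_a=p\}$, unit $p$, and the restricted order $\le_p$. Its operations $\cdot_p,\ld_p,/_p$ are those of $\m A$, and are defined when their value belongs to $A_p$.

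\begin{proposition}\label{prop:fibers}
Each $\m A_p$ is a partial residuated monoid. The fibers of a weakly balanced residuated semigroup are integrally closed.
\end{proposition}

\begin{proof}
(P1) follows from \eqref{eq:u} and Lemma~\ref{lem:u}(2). By Lemma~\ref{lem:u}(1), if a term evaluated in $\m A$ at elements of $A_p$ has its value in $A_p$, then so have all its subterms. This gives (P2). For (P3), $p\le a\ld b$ is equivalent to $a=ap\le b$, and symmetrically for $b/a$. The last claim holds because $u_a=a\ld a=a/a$.
\end{proof}

For $q\in I$, define partial maps $\varphi_q,\psi_q\colon A\rightharpoonup A_q$ by
\begin{equation}\label{eq:canonical}
\varphi_q(a):=aq\ \text{ if }aq\in A_q,\qquad\qquad\psi_q(a):=a/q\ \text{ if }a/q\in A_q.
\end{equation}
By Lemma~\ref{lem:u}, they are the identity on $A_q$ and are undefined at $a$ unless $u_a\le q$. The next lemma shows that discarding the other values of $aq$ and $a/q$ loses nothing.

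\begin{lemma}\label{lem:key}
For all $a,b\in A$ and $r\in I$,
\begin{equation}\label{eq:key}
\varphi_r(ab)\simeq\varphi_r(a)\cdot_r\varphi_r(b),\qquad
\psi_r(a\ld b)\simeq\varphi_r(a)\ld_r\psi_r(b),\qquad
\psi_r(b/a)\simeq\psi_r(b)/_r\varphi_r(a).
\end{equation}
Moreover, $a\le b$ if and only if $\varphi_r(a)\le_r\psi_r(b)$ for some $r\in I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:u}(1), all six expressions are undefined unless $u_a,u_b\le r$, so assume this. Then $(ab)r=(ar)(br)$ by Lemma~\ref{lem:transport}(3). If this element is not in $A_r$, both sides of the first formula are undefined. If it is, then $r\le u_{ar}\le u_{(ar)(br)}=r$, so $ar\in A_r$, and likewise $br\in A_r$. Thus both sides are defined and equal. The same argument applies to the other two equalities of Lemma~\ref{lem:transport}(3).

If $\varphi_r(a)\le_r\psi_r(b)$, then $a\le ar\le b/r\le b$. Conversely, let $a\le b$, $c=a\ld b$, and $r=u_c$. Since $u_a\le c$, we have $ar=au_ar\le acr=ac\le b$, that is, $r\le c$. Now $c=\psi_r(c)=\varphi_r(a)\ld_r\psi_r(b)$, and (P3) gives $\varphi_r(a)\le_r\psi_r(b)$.
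\end{proof}

The fibers can be properly partial. In the commutative residuated chain $\bot<1<f<\top$ with $\bot$ absorbing and $ff=\top$, we have $A_1=\{1,f\}$, so $f\cdot_1f$ is undefined. One equation rules this out.

\begin{proposition}\label{prop:H}
All the fibers of a weakly balanced residuated semigroup are subalgebras if and only if it satisfies
\begin{equation}\label{eq:E}
1_{1_x/x}\approx1_x .
\end{equation}
In particular, for balanced residuated semigroups condition \textup{(H)} is equivalent to \eqref{eq:E}.
\end{proposition}

\begin{proof}
Necessity is clear, as $a$ and $1_a$ lie in the same fiber. Assume \eqref{eq:E} and let $a,b\in A_p$. Then $p/a\in A_p$, and
\[
b/(ab)=(b/b)/a=p/a,\qquad b\ld(b/a)=(b\ld b)/a=p/a,\qquad (a\ld b)/b=a\ld p=a\ld(a/a)=p/a,
\]
the last computation being the one used in \cite[Section~3]{BGJPS25}. By Lemma~\ref{lem:u}(1), $p\le1_c\le1_{p/a}=p$ for each $c\in\{ab,\,b/a,\,a\ld b\}$.
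\end{proof}

Hence the balanced residuated semigroups with (H), which are presented in \cite{BGJPS25} by quasiequations, form a po-variety.

\section{Sums of Directed Systems of Partial Metamorphisms}\label{sec:sums}

We now start from the fibers. A \emph{partial metamorphism} between partial residuated monoids $\m B$ and $\m C$ is a pair of partial maps $\varphi,\psi\colon B\rightharpoonup C$ such that
\[
\varphi(ab)\simeq\varphi(a)\varphi(b),\qquad\psi(a\ld b)\simeq\varphi(a)\ld\psi(b),\qquad\psi(b/a)\simeq\psi(b)/\varphi(a)
\]
whenever $ab$, $a\ld b$, or $b/a$, respectively, is defined in $\m B$.

Let $\pair{I,\jle}$ be a nonempty poset and $\{\m A_p:p\in I\}$ a family of disjoint partial residuated monoids. We identify $p$ with the unit of $\m A_p$, put $A:=\biguplus A_p$, and call $p$ the \emph{index} of the elements of $A_p$. Suppose that a partial metamorphism $\pair{\varphi_{pq},\psi_{pq}}$ from $\m A_p$ to $\m A_q$ is given whenever $p\jle q$. For $a\in A_p$ we write $\varphi_q(a)$ and $\psi_q(a)$ for $\varphi_{pq}(a)$ and $\psi_{pq}(a)$, regarding them as undefined if $p\not\jle q$. These data form a \emph{directed system} $\Xi$ if the following hold.
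\begin{enumerate}[(D1)]
\item $\varphi_{pp}$ and $\psi_{pp}$ are the identity map of $A_p$.
\item If $q\jle r$ and $\varphi_q(a)$ is defined, then $\varphi_r(\varphi_q(a))\simeq\varphi_r(a)$; and likewise for $\psi$.
\item For all $a,b\in A$ and each of the expressions
\[
\varphi_r(a)\cdot_r\varphi_r(b),\qquad\varphi_r(a)\ld_r\psi_r(b),\qquad\psi_r(b)/_r\varphi_r(a),
\]
there is a least $r\in I$ for which it is defined.
\end{enumerate}
The operations $ab$, $a\ld b$, and $b/a$ of the \emph{sum} $\m A$ of $\Xi$ are the values of these three expressions at their respective least indices. They are total operations on $A$. The system is \emph{unital} if $\varphi_{pq}(p)=q$ whenever $p\jle q$.

Let $\Phi(a)$ and $\Psi(a)$ be the sets of those $r$ for which $\varphi_r(a)$ and $\psi_r(a)$, respectively, are defined. The index of $a$ is the least element of each of them. By (D1), we obtain the following principle.
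\begin{enumerate}
\item[($\dagger$)] If $\varphi_r(a)\simeq\varphi_r(b)$ for all $r$, or $\psi_r(a)\simeq\psi_r(b)$ for all $r$, then $a=b$.
\end{enumerate}

\begin{lemma}\label{lem:sum}
Let $\m A$ be the sum of a directed system.
\begin{enumerate}[(1)]
\item The formulas \eqref{eq:key} hold for all $a,b\in A$ and $r\in I$.
\item The three equations of \textup{(P2)} hold in $\m A$.
\item An operation of $\m A_p$ is defined exactly when the corresponding operation of $\m A$ takes its value in $A_p$, and then they agree. The maps of the system, including their domains, are given by~\eqref{eq:canonical}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be the index of $ab$. If $q\not\jle r$, both sides of the first formula are undefined, by the choice of $q$ in (D3). If $q\jle r$, then
\[
\varphi_r(ab)\simeq\varphi_r\big(\varphi_q(a)\cdot_q\varphi_q(b)\big)\simeq\varphi_r(\varphi_q(a))\cdot_r\varphi_r(\varphi_q(b))\simeq\varphi_r(a)\cdot_r\varphi_r(b),
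\]
by the metamorphism condition and (D2). The residuals are treated in the same way.

(2) By (1) and (P2) for $\m A_r$,
\[
\psi_r\big((ab)\ld c\big)\simeq\big(\varphi_r(a)\cdot_r\varphi_r(b)\big)\ld_r\psi_r(c)\simeq\varphi_r(b)\ld_r\big(\varphi_r(a)\ld_r\psi_r(c)\big)\simeq\psi_r\big(b\ld(a\ld c)\big)
\]
for every $r$, and ($\dagger$) applies. The other two equations follow likewise, using $\varphi_r$ for associativity.

(3) The index of the value of an operation lies above the indices of its arguments. The first claim is therefore (1) with $r=p$. For the second, (1) and (P1) give $\varphi_q(aq)\simeq\varphi_q(a)$ and $\psi_q(a/q)\simeq\psi_q(a)$. The left-hand sides are defined exactly when $aq\in A_q$ and $a/q\in A_q$, respectively, and are then equal to these elements.
\end{proof}

When the fibers are total, (D3) just says that the sets $\Phi(a)\cap\Phi(b)$ and $\Phi(a)\cap\Psi(b)$ have least elements, and \eqref{eq:key} gives
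\begin{equation}\label{eq:domains}
\Phi(ab)=\Phi(a)\cap\Phi(b),\qquad\qquad\Psi(a\ld b)=\Psi(b/a)=\Phi(a)\cap\Psi(b).
\end{equation}

\section{The Order of a Sum}\label{sec:order}

In the sum of a directed system we put $a\le b$ if $\varphi_r(a)\le_r\psi_r(b)$ for some $r\in I$, and we call any such $r$ a \emph{witness} of $a\le b$. The relation $\le$ contains every $\le_p$, and $\psi_q(a)\le a$ and $a\le\varphi_q(a)$ whenever these elements are defined, with witness $q$. By (D2),
\begin{equation}\label{eq:cancel}
\varphi_q(a)\le c\implies a\le c,\qquad\qquad a\le\psi_q(c)\implies a\le c,
\end{equation}
since a witness of the premise is also a witness of the conclusion. Consider the following conditions, of which (S1) and (S2) are adapted from \cite[Section~5]{BGJPS25}.
\begin{enumerate}[(S1),start=0]
\item Let $p\jle q$, $a\le_pb$, and $c\in A_q$. If $\varphi_q(b)\le_qc$, then $a\le c$. If $c\le_q\psi_q(a)$, then $c\le b$.
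\item $\psi_q(a)\le\varphi_r(a)$ whenever both are defined.
\item If $p\prec q$, $a,b\in A_p$, and $\varphi_q(a)\le_q\psi_q(b)$, then $a<_pb$.
\item If $a\le_pb$, then $a\le b$ has a witness $r$ for which $\varphi_r(a)\ld_r\psi_r(b)$ is defined, and a witness $s$ for which $\psi_s(b)/_s\varphi_s(a)$ is defined.
\end{enumerate}
A directed system satisfying (S0)--(S3) is \emph{admissible}. Note that (S3) is automatic for total fibers, with $r=s=p$.

\begin{theorem}\label{thm:order}
The relation $\le$ is a partial order whose restriction to each $A_p$ is $\le_p$ if and only if \textup{(S0)--(S2)} hold.
\end{theorem}

\begin{proof}
Transitivity alone implies (S0) and (S1), by the observations above. Under the hypotheses of (S2) we have $a\le\varphi_q(a)\le\psi_q(b)\le b$ and $a\ne\varphi_q(a)$, so (S2) is necessary too.

Assume (S0)--(S2). By (S2), the restriction of $\le$ to $A_p$ is $\le_p$; in particular $\le$ is reflexive. For transitivity, let $a\le b$ and $b\le c$ have witnesses $q$ and $r$, and write
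\[
a':=\varphi_q(a)\ \le_q\ b':=\psi_q(b),\qquad\qquad b'':=\varphi_r(b)\ \le_r\ c':=\psi_r(c).
\]
By (S1) there is a $t$ with $\varphi_t(b')\le_t\psi_t(b'')$. The first half of (S0) gives $a'\le\psi_t(b'')$, hence $a'\le b''$ by \eqref{eq:cancel}. So there is an $s$ with $\varphi_s(a')\le_s\psi_s(b'')$. The second half of (S0) gives $\varphi_s(a')\le c'$, and three applications of \eqref{eq:cancel} yield $a\le c$.

For antisymmetry, let $a\in A_p$ and $b\in A_q$ satisfy $a\le b\le a$, and let $r$ be a witness of $a\le b$. Then $\varphi_r(a)\le b\le a$, so $\varphi_r(a)\le a$ has a witness $t$. We have $r\jle t$ and, by (D2), $\varphi_t(a)\le_t\psi_t(a)$. Now (S2) forces $t=p$, whence $q\jle r\jle p$. By symmetry $p=q$, and $a=b$ by the antisymmetry of $\le_p$.
\end{proof}

\begin{theorem}\label{thm:residuated}
The sum of a directed system is a residuated semigroup whose order restricts to that of each fiber if and only if the system is admissible.
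\end{theorem}

\begin{proof}
By Theorem~\ref{thm:order}, we may assume (S0)--(S2). Suppose that the sum is residuated and $a\le_pb$. Let $c=a\ld b$ have index $r$. Since $p\le c$, we get $ar=apr\le acr=ac\le b$. Thus $r\le_rc=\varphi_r(a)\ld_r\psi_r(b)$, and $r$ is a witness by (P3). The argument for $b/a$ is symmetric, so (S3) holds.

Conversely, assume (S3). Let $P:=\{x: p\le_px\text{ for the index }p\text{ of }x\}$. We first claim that
\[
x\in P\quad\iff\quad r\le_r\psi_r(x)\text{ for some }r\in I.
\]
Let $x\in A_p$. If $x\in P$, take $r=p$. If $r\le_r\psi_r(x)$, then $x=p\ld_px$ gives $\psi_r(x)=\varphi_r(p)\ld_r\psi_r(x)$. By (P3), $r$ is a witness of $p\le x$, and so $p\le_px$.

Next, $a\le b$ if and only if $a\ld b\in P$. Indeed, by the claim, \eqref{eq:key}, and (P3), we have $a\ld b\in P$ exactly when $a\le b$ has a witness $r$ for which $\varphi_r(a)\ld_r\psi_r(b)$ is defined. If $a\le b$ has any witness $q$, then such an $r$ is obtained by applying (S3) to $\varphi_q(a)\le_q\psi_q(b)$ and using (D2). In the same way, $a\le b$ if and only if $b/a\in P$. By Lemma~\ref{lem:sum}(2), the product is associative and
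\begin{gather*}
ab\le c\iff(ab)\ld c\in P\iff b\ld(a\ld c)\in P\iff b\le a\ld c,\\
ab\le c\iff c/(ab)\in P\iff(c/b)/a\in P\iff a\le c/b.\qedhere
\end{gather*}
\end{proof}

\section{Structure Theorems without Steadiness}\label{sec:main}

If $\m A$ is weakly balanced over $I$, its \emph{canonical system} consists of the poset $\pair{I,\le}$, the fibers $\m A_p$, and the restrictions to the fibers of the maps \eqref{eq:canonical}.

\begin{theorem}\label{thm:decomposition}
Let $\m A$ be a residuated semigroup weakly balanced over $I$. Then its canonical system is an admissible directed system of partial metamorphisms, and $\m A$ is its sum. If $\m A$ is balanced over $I$, the system is unital. If $\m A$ is weakly balanced and $I=\{1_a:a\in A\}$, the fibers are integrally closed.
\end{theorem}

\begin{proof}
The claims about the fibers are Proposition~\ref{prop:fibers}. The metamorphism conditions are instances of \eqref{eq:key}, (D1) was noted after \eqref{eq:canonical}, and (D2) follows from Lemma~\ref{lem:transport}(2). By Lemma~\ref{lem:key}, $\varphi_r(a)\cdot_r\varphi_r(b)$ is defined exactly when $\varphi_r(ab)$ is. The least such $r$ is $u_{ab}$, where the value is $ab$. The same holds for the residuals. Thus (D3) holds and the sum has the operations of $\m A$. It also has the order of $\m A$, again by Lemma~\ref{lem:key}, so the system is admissible by Theorem~\ref{thm:residuated}. If $\m A$ is balanced over $I$ and $p\le q$ in $I$, then $pq=q\in A_q$, that is, $\varphi_{pq}(p)=q$.
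\end{proof}

\begin{theorem}\label{thm:composition}
The sum $\m A$ of an admissible directed system $\Xi$ over $\pair{I,\jle}$ is a residuated semigroup.
\begin{enumerate}[(1)]
\item If $\Xi$ is unital, then $\m A$ is balanced over $I$ and $\Xi$ is its canonical system. A least element of $I$, if there is one, is an identity of $\m A$.
\item If all the $\m A_p$ are integrally closed, then $\m A$ is weakly balanced and they are its fibers.
\item If both hypotheses hold, then $\m A$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem~\ref{thm:residuated}.

(1) Let $a\in A_p$ and $q\in I$. By \eqref{eq:key} and unitality,
\[
\varphi_r(aq)\simeq\varphi_r(a)\simeq\varphi_r(qa)\qquad\text{if }q\jle r,
\]
while $\varphi_r(aq)$ and $\varphi_r(qa)$ are undefined otherwise. So $aq=qa$ by ($\dagger$). Taking for $r$ the index of $aq$ gives $a\le\varphi_r(a)=aq$. Thus $q$ is a central positive idempotent. For $a=p$ the same choice gives $pq=\varphi_r(p)=r$, so $I$ is closed under products. Taking $r=p$ shows that $aq=a$ if $q\jle p$; the converse holds because the index of $aq$ lies above $q$. Since positive idempotents satisfy $q\le p\iff pq=p$, the orders $\le$ and $\jle$ agree on $I$. It follows that $p=\max\{q\in I:qa=a\}$ and that a least index is an identity. Hence $\m A$ is balanced over $I$ with $u_a=p$, and $\Xi$ is canonical by Lemma~\ref{lem:sum}(3).

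(2) For $a\in A_p$, Lemma~\ref{lem:sum}(3) gives $a\ld a=p=a/a$ and $pa=a=ap$ in $\m A$.

(3) By (2) each $1_a$ belongs to $I$, and by (1) it is positive.
\end{proof}

\begin{corollary}\label{cor:bijection}
Taking canonical systems and taking sums are mutually inverse correspondences between the pairs $\pair{\m A,I}$ with $\m A$ balanced over $I$ and the unital admissible directed systems. In particular, the balanced residuated semigroups correspond to the unital admissible directed systems of integrally closed partial residuated monoids.
\end{corollary}

\begin{remark}\label{rem:steady}
If $\m A$ is steady over $I$, then its fibers and all the maps $\varphi_{pq},\psi_{pq}$ are total. Conversely, suppose that the fibers and the maps of a unital system over a join-semilattice are total. Then (D3) and (S3) are automatic, and operations on $a\in A_p$ and $b\in A_q$ are evaluated at $p\vee q$. Given (S2), if $a\le b$ has any witness, then $p\vee q$ is one. Hence (S0) reduces to the monotonicity of the maps, while (S1) and (S2) reduce to the conditions of the same names in~\cite{BGJPS25}. The correspondence of \cite[Section~6]{BGJPS25} is therefore the total case of Corollary~\ref{cor:bijection}.
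\end{remark}

Between these two extremes lie the systems with total fibers and partial maps. The following result is an analogue of Clifford's theorem on unions of groups~\cite{Cl41}.

\begin{theorem}\label{thm:total}
For a residuated semigroup $\m A$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\m A$ is a union of subalgebras that are reducts of integrally closed residuated monoids.
\item $\m A$ satisfies $x\ld x\approx x/x$, \ $1_x\cdot x\approx x\approx x\cdot1_x$, \ and \ $1_{1_x/x}\approx1_x$.
\item $\m A$ is the sum of an admissible directed system of partial metamorphisms between integrally closed residuated monoids.
\end{enumerate}
The system in \textup{(3)} can be chosen unital if and only if $\m A$ is balanced and satisfies \textup{(H)}.
\end{theorem}

\begin{proof}
The equations in (2) involve one variable and hold in integrally closed residuated monoids, so (1) implies (2). Theorem~\ref{thm:decomposition} and Proposition~\ref{prop:H} show that (2) implies (3), and Lemma~\ref{lem:sum}(3) shows that (3) implies (1). The last claim follows from the same results and Theorem~\ref{thm:composition}(3).
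\end{proof}

In this setting a single element decides whether the maps between two fibers are total.

\begin{proposition}\label{prop:dichotomy}
Let $p\jle q$ in a directed system of integrally closed residuated monoids. If $\psi_{pq}(p)$ is defined, then $\varphi_{pq}$ and $\psi_{pq}$ are total; otherwise their domains are disjoint. Consequently, a balanced residuated semigroup is steady if and only if it satisfies $1_{1_x/y}\approx1_x1_y$.
\end{proposition}

\begin{proof}
For every $a\in A_p$, \eqref{eq:domains} gives $\Psi(p)=\Psi(a/a)=\Phi(a)\cap\Psi(a)$, which proves the first claim. The equation is an instance of steadiness. Conversely, it yields \eqref{eq:E} for $y=x$, and it yields $p/q\in A_q$ for all positive idempotents $p\le q$. So the canonical fibers and maps are total, and Remark~\ref{rem:steady} applies.
\end{proof}

\section{Commutative Idempotent Residuated Semigroups}\label{sec:idempotent}

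In the commutative case we write $a\to b$ for $a\ld b=b/a$. A \emph{Brouwerian semilattice} is a commutative idempotent integral residuated monoid; its product is the meet. The next result is known for steady algebras~\cite[Section~7]{BGJPS25}. Neither steadiness nor positivity is needed, so it also covers Example~\ref{ex:nonbalanced}.

\begin{corollary}\label{cor:idempotent}
The commutative idempotent residuated semigroups are exactly the sums of admissible directed systems of Brouwerian semilattices.
\end{corollary}

\begin{proof}
Idempotence gives $a\le1_a$, hence $a=aa\le1_aa\le a$. It also gives $1_a/a=a/(aa)=1_a$. So Theorem~\ref{thm:total}(2) holds, and the fibers are integral. Conversely, a sum of Brouwerian semilattices is idempotent because its fibers are subalgebras, and commutative by \eqref{eq:key} and ($\dagger$).
\end{proof}

An algebra is \emph{locally finite} if its finitely generated subalgebras are finite. Sums of total metamorphisms of finite type preserve this property~\cite[Section~4]{BGJPS25}. The proof uses that a finitely generated subalgebra meets only the fibers indexed by joins of the indices of its generators. This fails for partial maps. For the residuals, however, integrality provides a substitute. In the next two results, $\m A$ is the sum of an admissible directed system of integral residuated monoids. By Theorem~\ref{thm:composition}(2), we may work with its canonical system.

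\begin{lemma}\label{lem:integral}
If $s\in\Psi(b)$ and $1_b\le1_a\le s$, then $s\in\Phi(a)\cap\Psi(a)$.
\end{lemma}

\begin{proof}
Let $x=b/s\in A_s$ and $y=1_a/s$. Since $b\le1_b\le1_a\le s$, we have $x\le y\le s/s=s$. Therefore $1_yx\le1_yy=y\le s$, that is, $1_y\le s/x$. But $s/x$ belongs to the integral subalgebra $\m A_s$, so $1_y\le s$. By Lemma~\ref{lem:u}(1), $1_y=s$. Hence $s\in\Psi(1_a)=\Phi(a)\cap\Psi(a)$.
\end{proof}

\begin{theorem}\label{thm:lf}
The reduct $\pair{A,\ld,/}$ is locally finite if and only if every $\pair{A_p,\ld_p,/_p}$ is.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Write $\pair{X}$ for the closure of a finite set $X\subseteq A$ under the two residuals. We show that it is finite by induction on $|X|$, the case $X=\emptyset$ being trivial. The set
\[
B:=X\cup\bigcup\{\pair{Y}:Y\subsetneq X\}
\]
is finite by the inductive hypothesis. We use two observations.
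\begin{enumerate}[(a)]
\item If $a\in\pair X\setminus B$, then $1_x\le1_a$ for all $x\in X$. Indeed, a term representing $a$ involves every generator, and Lemma~\ref{lem:u}(1) applies.
\item If $b\in\pair X$, then $\Psi(b)\subseteq\Psi(x)$ for some $x\in X$. This follows from \eqref{eq:domains} by passing repeatedly to the numerator.
\end{enumerate}

Let $\mathcal F$ be the closure of $\{\Phi(a),\Psi(a):a\in B\}$ under binary intersections, a finite family. We prove by induction on terms that $\Psi(c)\in\mathcal F$ for all $c\in\pair X$. This is clear for $c\in X$. Let $c$ be $a\ld b$ or $b/a$, where $a,b\in\pair X$ and $\Psi(a),\Psi(b)\in\mathcal F$. Then $\Psi(c)=\Phi(a)\cap\Psi(b)$, which settles the case $a\in B$. If $a\notin B$, we claim that
\[
\Phi(a)\cap\Psi(b)=\Psi(a)\cap\Psi(b).
\]
Let $s$ belong to either side. By (b), $s\in\Psi(x)$ for some $x\in X$, and by (a), $1_x\le1_a\le s$. Lemma~\ref{lem:integral} now places $s$ in both sides. Thus $\Psi(c)\in\mathcal F$.

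As $1_c=\min\Psi(c)$, the poset $J:=\{1_c:c\in\pair X\}$ is finite. It remains to show, by induction along $J$, that $\pair X\cap A_s$ is finite for each $s\in J$. Let $C$ be the subalgebra of $\pair{A_s,\ld_s,/_s}$ generated by $X\cap A_s$ and all the defined elements $\varphi_s(a),\psi_s(a)$ with $a\in\pair X$ and $1_a<s$. It is finitely generated, hence finite. If $a,b\in\pair X$ and $a\ld b\in A_s$, then $a\ld b=\varphi_s(a)\ld_s\psi_s(b)$, and each of $a,b$ either lies in $A_s$ or has smaller index; the same goes for $b/a$. Induction on terms therefore gives $\pair X\cap A_s\subseteq C$.
\end{proof}

\begin{corollary}\label{cor:diego}
The reduct $\pair{A,\to}$ of every commutative idempotent residuated semigroup is locally finite.
\end{corollary}

\begin{proof}
Diego's theorem~\cite{Di66} states that finitely generated Hilbert algebras are finite, and the implication reducts of Brouwerian semilattices are Hilbert algebras. Apply Corollary~\ref{cor:idempotent} and Theorem~\ref{thm:lf}.
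\end{proof}

\section{Examples beyond Iterated Sums}\label{sec:examples}

Let the class of \emph{iterated sums} be the least class that contains the reducts of integrally closed residuated monoids, and contains $\m A$ whenever $\m A$ is steady over some $I$ with all its fibers in the class.

\begin{proposition}\label{prop:iterated}
Every iterated sum is balanced and satisfies \textup{(H)}. The converse holds if the positive idempotents form a finite chain.
\end{proposition}

\begin{proof}
By induction, an iterated sum satisfies Theorem~\ref{thm:total}(1), hence also (2). Each $1_a$ is positive, since it lies above an identity or above the positive element $u_a$. For the converse we use induction on the length of the chain $p_0<p_1<\cdots<p_n$, the case $n=0$ being clear. By (H) and Lemma~\ref{lem:u}(1), the value of an operation lies in $A_{p_0}$ exactly when both arguments do. So $\m A$ is steady over $\{p_0,p_1\}$. The lower fiber is integrally closed, and the inductive hypothesis applies to the upper one.
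\end{proof}

\paragraph{Semilattices with an adjoined zero.}
Neither finiteness nor linearity can be dropped in Proposition~\ref{prop:iterated}. Let $E$ be a join-semilattice with top $t$. Add a new bottom $\bot$, and let the product be the join on $E$, with $\bot$ absorbing. This gives a balanced commutative idempotent residuated semigroup $\m E^\bot$, in which $\bot\to b=t$ and, for $q\in E$,
\[
q\to b=\begin{cases}b&\text{if }q\le b,\\ \bot&\text{otherwise.}\end{cases}
\]
Its fibers are $\{\bot,t\}$ and the singletons $\{p\}$ with $p\in E\setminus\{t\}$. For $p<q$ in $E$, the map $\psi_{pq}$ is empty unless $q=t$.

Let $h$ be a map from $\m E^\bot$ to a semilattice that sends products and residuals to joins. If $p<q$ in $E$, then
\[
h(q)=h(qp)=h(q\to p)=h(\bot)=h(\bot\to\bot)=h(t).
\]
This applies to $a\mapsto u_a$ whenever $\m E^\bot$ is steady over some $I$. If $E=\{1,p,q,t\}$ is the four-element Boolean lattice, we get $u_t=u_p=u_q\le p,q$, so $u_t=1$ and $I=\{1\}$. Hence this five-element residuated lattice is not an iterated sum.

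If $E$ is the chain of negative integers, then every such $h$ is constant, so again $\m E^\bot$ is not an iterated sum. The projection onto the components of~\cite{Je26a} is also a map of this kind. That decomposition is therefore trivial for this algebra, whereas Theorem~\ref{thm:total} builds it from fibers with at most two elements.

\paragraph{An infinite two-generated algebra.}
Brouwerian semilattices are locally finite (see~\cite{Ko81}), and hence so are all commutative idempotent iterated sums, by \cite[Section~4]{BGJPS25}. Hsieh and Raftery~\cite{HR09} proved local finiteness for the \emph{semiconic} commutative idempotent residuated monoids, the subdirect products of those in which every element is comparable with $1$. We know of no earlier decision of the general case. The composition theorem gives a negative answer, so multiplication cannot be included in Corollary~\ref{cor:diego}.

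\begin{theorem}\label{thm:ladder}
There is a commutative idempotent residuated monoid in which two elements generate an infinite set under $\cdot$ and $\to$.
\end{theorem}

\begin{proof}
Throughout, $n\ge0$, $i\in\{0,1\}$, and $i':=1-i$. Let $I$ consist of elements $r_n$ and $t_{n,i}$, ordered by
\[
r_0\prec t_{0,0},t_{0,1}\prec r_1\prec t_{1,0},t_{1,1}\prec r_2\prec\cdots,
\]
together with a top element $\omega$. Its only incomparable pairs are $\{t_{n,0},t_{n,1}\}$. Let $T$ be the subposet of all $t_{n,i}$, let $\up$ and $\dn$ denote closures in $T$, and put $D_n:=\{t_{m,j}:m<n\}$. Thus $\dn t_{n,i}=D_n\cup\{t_{n,i}\}=T\setminus\up t_{n,i'}$.

The fiber at $r_n$ is trivial. The fiber at $t_{n,i}$ is the four-element Boolean algebra with top $t_{n,i}$, atoms $x_{n,i}$ and $d_{n,i}$, and bottom $z_{n,i}$. The fiber at $\omega$ is the Brouwerian semilattice of all downsets of $T$, where $U\to V=T\setminus\up(U\setminus V)$. The maps into it are as follows.
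\[
\begin{array}{c|cccc}
a&r_n&t_{n,i}&x_{n,i}&d_{n,i},\ z_{n,i}\\ \hline
\varphi_\omega(a)&T&T&\dn t_{n+1,i}&\dn t_{n,i}\\
\psi_\omega(a)&D_n&\dn t_{n,i'}&\dn t_{n,i'}&D_n
\end{array}
\]
For $p\prec q\ne\omega$, the only defined values are
\[
\varphi_q(p)=q,\qquad\varphi_{t_{n+1,i}}(x_{n,i})=z_{n+1,i},\qquad\psi_{t_{n,i}}(r_n)=d_{n,i}.
\]

\emph{Partial metamorphisms.} Each $\varphi_{pq}$ has a filter as its domain and preserves meets on it. The condition on residuals is trivial when $\psi_{pq}$ is empty. For $p=r_n$ it reads $\psi_q(p)\simeq q\to\psi_q(p)$, which is true. It remains to check $\psi_\omega(a\to b)=\varphi_\omega(a)\to\psi_\omega(b)$ in the fiber $\{t,x,d,z\}$ at $t=t_{n,i}$. Put $t'=t_{n,i'}$ and $W=\varphi_\omega(a)\setminus\psi_\omega(b)$.
\begin{itemize}
\item If $b\in\{t,x\}$, then $a\to b\in\{t,x\}$ and $t\in W\subseteq\up t$. Both sides are $\dn t'$.
\item If $b\in\{d,z\}$ and $a\in\{t,x\}$, then $a\to b\in\{d,z\}$ and $t,t'\in W\subseteq T\setminus D_n$. Both sides are $D_n$.
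\item If $a,b\in\{d,z\}$, then $a\to b\in\{t,x\}$ and $W=\{t\}$. Both sides are $\dn t'$.
\end{itemize}

\emph{Directedness.} Apart from trivial instances, (D2) amounts to $\varphi_\omega(z_{n+1,i})=\varphi_\omega(x_{n,i})$ and $\psi_\omega(d_{n,i})=\psi_\omega(r_n)$, both visible in the table. Every set $\Phi(a)$ or $\Psi(a)$ contains $\omega$, and contains $r_n$ whenever it contains both $t_{n,0}$ and $t_{n,1}$. Intersections inherit these properties. Since $I$ is well founded, they have least elements, and (D3) holds.

\emph{Admissibility.} The hypothesis of (S2) is never met. Indeed, $t_{n,i}$ is not below $d_{n,i}$ in its fiber, and $t_{n,i}\in\varphi_\omega(a)\setminus\psi_\omega(b)$ whenever $a,b\in A_{t_{n,i}}$ or $a=b=r_n$. Condition (S3) is automatic. For (S0) and (S1) it suffices to prove that $\le$ is transitive.

Write $a\ll b$ if $\omega$ is a witness of $a\le b$, and $a\sle b$ if some other index is. By inspection, $\sle$ consists of the orders of the finite fibers and the pairs
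\[
p\sle q\ \ (p\jle q\ne\omega),\qquad d_{n,i},z_{n,i}\sle r_n,\qquad x_{n,i}\sle b\ \ \big(b\in A_{t_{n+1,i}}\cup\{r_{n+1}\}\big).
\]
The table shows that $\varphi_\omega$ and $\psi_\omega$ are monotone with respect to $\sle$, and that $\psi_\omega(b)\subseteq\varphi_\omega(b)$ for all $b$. Hence, if $a\le b\le c$ and one of the two steps is $\ll$, then $a\ll c$.

Now let $a\sle b\sle c$ with $a\ne b\ne c$. If $a$ is the unit of a fiber, then so are $b$ and $c$, and $a\sle c$. Otherwise $a$ is one of $d_{n,i}$, $z_{n,i}$, $x_{n-1,i}$ for some $t=t_{n,i}$, and $\varphi_\omega(a)=\dn t$. Either $b\in A_t\cup\{r_n\}$, or $a=x_{n-1,i}$ and $b=t_{n-1,i}$. This leaves two possibilities for $c$.
\begin{itemize}
\item $c=t_{n,i'}$, or the index of $c$ is at least $r_{n+1}$. Then $\dn t\subseteq\psi_\omega(c)$, so $a\ll c$.
\item $c\in A_t\cup\{r_n\}$. If $a\ne d_{n,i}$, then $a\sle c$ for every such $c$. If $a=d_{n,i}$, then $b$ and $c$ are units, so $c\in\{t,r_n\}$, and again $a\sle c$.
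\end{itemize}

The system is thus unital and admissible. By Theorem~\ref{thm:composition} and Corollary~\ref{cor:idempotent}, its sum is a commutative idempotent residuated monoid with identity $r_0$. In it,
\begin{align*}
t_{n,i}&=x_{n,i}\to x_{n,i}, & r_{n+1}&=t_{n,0}\cdot t_{n,1}, & z_{n+1,i}&=x_{n,i}\cdot r_{n+1},\\
t_{n+1,i}&=z_{n+1,i}\to z_{n+1,i}, & d_{n+1,i}&=t_{n+1,i}\to r_{n+1}, & x_{n+1,i}&=d_{n+1,i}\to z_{n+1,i}.
\end{align*}
So $x_{0,0}$ and $x_{0,1}$ generate every $x_{n,i}$.
\end{proof}

\begin{remark}
Commutative idempotent residuated monoids algebraize the logic $\mathbf{RMO}^*$, a conservative extension by fusion and a truth constant of the relevant implicational logic with mingle $\mathbf{RMO}_\to$ (see~\cite{Hs10}). Applied to a Lindenbaum algebra, Corollary~\ref{cor:diego} shows that $\mathbf{RMO}_\to$ has only finitely many formulas in $n$ variables up to provable equivalence, for each $n$. By Theorem~\ref{thm:ladder}, $\mathbf{RMO}^*$ has infinitely many already for $n=2$.
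\end{remark}

\section{Conclusion}\label{sec:conclusion}

Once the linking maps may be partial, the fibers of $a\mapsto1_a$ suffice to decompose and to construct every weakly balanced residuated semigroup. The hypotheses of earlier structure theorems then become separate properties of the system, as Table~\ref{tab:summary} shows: positivity corresponds to unitality, condition~(H) to total fibers, and steadiness to total maps in addition.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
\textbf{Class}&\textbf{Fibers}&\textbf{Maps}\\ \hline
Weakly balanced&partial, integrally closed&partial\\
Balanced&partial, integrally closed&partial, unital\\
Unions of integrally closed monoids&total, integrally closed&partial\\
Balanced with (H)&total, integrally closed&partial, unital\\
Commutative idempotent&Brouwerian semilattices&partial\\
Steady \cite{BGJPS25}&total, integrally closed&total, unital\\ \hline
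\end{tabular}
\caption{Each class consists exactly of the sums of the admissible directed systems described.}
\label{tab:summary}
\end{table}

Two questions raised in~\cite{BGJPS25} are not settled here. We have placed the iterated sums strictly inside the po-variety of balanced residuated semigroups with~(H), but we have no intrinsic description of them. Nor have we determined which admissible systems have lattice-ordered sums. In view of Corollary~\ref{cor:idempotent}, an answer for Brouwerian fibers would describe all commutative idempotent residuated lattices.

\begin{thebibliography}{99}\small

\bibitem{BGJPS24} S. Bonzio, J. Gil-F\'erez, P. Jipsen, A. P\v{r}enosil, M. Sugimoto. On the structure of balanced residuated partially ordered monoids. In \emph{Relational and Algebraic Methods in Computer Science}, Springer, 2024, 83--100. arXiv:2410.00604.

\bibitem{BGJPS25} S. Bonzio, J. Gil-F\'erez, P. Jipsen, A. P\v{r}enosil, M. Sugimoto. Balanced residuated partially ordered semigroups. arXiv:2505.12024, 2025.

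\bibitem{Cl41} A. H. Clifford. Semigroups admitting relative inverses. \emph{Ann. of Math.} 42 (1941), 1037--1049.

\bibitem{Cl50} A. H. Clifford. Extensions of semigroups. \emph{Trans. Amer. Math. Soc.} 68 (1950), 165--173.

\bibitem{Di66} A. Diego. \emph{Sur les alg\`ebres de Hilbert}. Gauthier-Villars, Paris, 1966.

\bibitem{GJKO07} N. Galatos, P. Jipsen, T. Kowalski, H. Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem{GJL23} J. Gil-F\'erez, P. Jipsen, S. Lodhia. The structure of locally integral involutive po-monoids and semirings. In \emph{Relational and Algebraic Methods in Computer Science}, LNCS 13896, Springer, 2023.

\bibitem{GJS25} J. Gil-F\'erez, P. Jipsen, M. Sugimoto. Locally integral involutive po-semigroups. \emph{Fund. Inform.} 195 (2025), Article~7.

\bibitem{Hs10} A. Hsieh. Some locally tabular logics with contraction and mingle. \emph{Rep. Math. Logic} 45 (2010).

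\bibitem{HR09} A. Hsieh, J. G. Raftery. Semiconic idempotent residuated structures. \emph{Algebra Universalis} 61 (2009), 413--430.

\bibitem{Je22} S. Jenei. Group representation for even and odd involutive commutative residuated chains. \emph{Studia Logica} 110 (2022).

\bibitem{Je26a} S. Jenei. Residual coherentization of balanced residuated partially ordered semigroups. arXiv:2607.24689, 2026.

\bibitem{Je26b} S. Jenei. Canonical resolved-transport decomposition and reconstruction of local-unit-aligned ordered semigroups. arXiv:2609.20255, 2026.

\bibitem{JTV21} P. Jipsen, O. Tuyt, D. Valota. The structure of finite commutative idempotent involutive residuated lattices. \emph{Algebra Universalis} 82 (2021). arXiv:2007.14483.

\bibitem{Ko81} P. K\"ohler. Brouwerian semilattices. \emph{Trans. Amer. Math. Soc.} 268 (1981), 103--126.

\bibitem{Pl67} J. P\l{}onka. On a method of construction of abstract algebras. \emph{Fund. Math.} 61 (1967), 183--189.

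\end{thebibliography}

\end{document}
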